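\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\def\proof{\par\medskip\noindent {\bf Proof: }}
\def\qed{\hfill $\square$ \medskip \par}
\def\remark{\par\medskip \noindent {\bf Remark: }}

\def\map{{\bf map}}
\def\Hom{{\bf Hom}}
\def\C{\mathcal{C}}
\def\E{\mathcal{E}}
\def\M{\mathcal{M}}
\def\PP{\mathcal{P}}
\def\R{\mathcal{R}}
\def\Sph{\mathbb{S}}
\def\Gm{{\bf G}_m}
\def\Z{\mathbf{Z}}
\def\A{\mathbf{A}}

\title{The derived motivic multiplicative group\\ via a strict adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof that homotopy classes of maps from the spherical
group ring of a presheaf of simplicial abelian groups $N$ to a commutative
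motivic ring spectrum $A$ correspond to homotopy classes of homomorphisms
from $N$ to the derived multiplicative group of $A$. The classical case is
due to Lurie. The motivic statement is due to Hornbostel, whose erratum of
2017 leaves its $\A^1$-local form open. We prove this form by deriving the
point-set adjunction between group rings and units, using a model structure
on commutative ring spectra in which the group ring of $\Z$ is cofibrant.
No operads, rectification theorems or deloopings occur.
(AMS subject classification: Primary 55U35, Secondary 14F42, 55P43.)
\end{abstract}

\section{Introduction}

A map from a group ring $\Z[N]$ to a commutative ring $A$ is the same as a
homomorphism $N\to A^{\times}$. This article is about the analogous
statement for commutative ring spectra. Write
$\Sph[N]=\Sigma^{\infty}N_+$. The role of $A^\times$ is then played by the
derived multiplicative group
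$$\Gm(A)=Rmap(\Sph[\Z],A),$$
also known as the space of strict units of $A$ (see e.g.\ \cite{Fu}). Here
$Rmap$ is the derived space of maps of commutative ring spectra, and the
group law comes from the comultiplication of $\Sph[\Z]$. For
$N\simeq{\bf CP}^{\infty}$, the following theorem is the main step in
Lurie's description of complex $K$-theory by orientations of $\Gm$
\cite[section 3]{Lu1}. We state it as in \cite[Theorem 1.1]{H}.

\begin{theorem}\label{main1}
(Lurie) Let $A$ be a commutative symmetric ring spectrum and let $N$ be a
simplicial abelian group. There is an isomorphism of abelian groups
$$Hom_{Ho(AbMon(Sp^{\Sigma}))}(\Sigma^{\infty}N_+,A)\cong
Hom_{Ho(AbMon(\Delta^{op}Sets))}(N,\Gm(A)),$$
natural in $N$ and $A$.
\end{theorem}

The main result of Hornbostel's article is the motivic generalization
\cite[Theorem 1.2]{H}. Let $S$ be a noetherian scheme, let $\PP$ be the
category of simplicial presheaves on $Sm/S$, and let $Sp$ be the category
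of symmetric $T$-spectra in $\PP$. The homotopy categories below are
obtained by inverting the maps of abelian monoids whose underlying maps are
motivic (that is, Nisnevich and $\A^1$-local) equivalences, resp.\ motivic
stable equivalences. The derived mapping space is now a simplicial presheaf.

\begin{theorem}\label{main2}
Let $T$ be $S^1$ or ${\bf P}^1$. Let $A$ be an abelian monoid in $Sp$, let
$N$ be an abelian group in $\PP$, and put
$\Gm(A)=Rmap_{AbMon(Sp)}(\Sigma^{\infty}_T\Z_+,A)$. There is an isomorphism
of abelian groups
$$Hom_{Ho(AbMon(Sp))}(\Sigma^{\infty}_TN_+,A)\cong
Hom_{Ho(AbMon(\PP))}(N,\Gm(A)),$$
natural in $N$ and $A$.
\end{theorem}

The argument in \cite{H} passes from commutative to $E_\infty$-algebras,
then by a recognition principle to connective $S^1$-spectra, then to
$H\Z$-modules and chain complexes, and finally back again. The erratum to
\cite{H} reports that the recognition principle used there is false
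$\A^1$-locally, and leaves open whether Theorem \ref{main2} holds as stated.
We know of no later proof. A proof by infinity categories, the language of
\cite{Lu1} and \cite{Lu3}, is suggested but not carried out in the
introduction of \cite{H}. To reach the statements above, which concern
strictly commutative monoids, it would have to be combined with
rectification theorems such as those of Pavlov and Scholbach \cite{PS}.

\medskip

We prove both theorems at once, without leaving strictly commutative
monoids. On the point-set level, maps $\Sph[N]\to A$ are homomorphisms from
$N$ to the group $A_0^\times$ of invertible elements in level zero. This is
\cite[Theorem 2.1]{H}. At the end of \cite[section 2]{H} it is argued that
this adjunction cannot be derived, because by Lewis's observation \cite{Le}
the monoid $A_0$ cannot in general be the infinite loop space of $A$.
Our point is that it need not be. The usual positive model structures put no
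condition on level zero, so we are free to use this level to store the
strict units. We do so by enlarging the class of cofibrations until
$\Sph[\Z]$ is cofibrant, keeping the weak equivalences. For a fibrant ring
$A$ we then have
$$\Gm(A)=A_0^{\times},$$
and the theorems become formal. What has to be checked is that three
constructions preserve weak equivalences: group completion, pushout along
the generating cofibrations, and tensoring cofibrant rings with a simplicial
presheaf. In each case this is read off from an explicit bar construction.

\medskip

From \cite{H} we take definitions and the idea of starting from the strict
adjunction, but none of its results. Besides elementary homotopy theory, we
quote only the basic model structures on motivic spaces and spectra and
Jeff Smith's recognition theorem for model categories. The individual
techniques are known. The condition on pushouts in Smith's theorem is the
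notion of $h$-cofibration studied by Batanin and Berger \cite{BB}.
Lemma \ref{flat} follows Hovey, Shipley and Smith \cite[section 5.3]{HSS},
and our cofibrations extend the flat ones of Shipley \cite{Sh}. The category
in Lemma \ref{gp} is Quillen's $S^{-1}S$ \cite{Gr}, the tensor product is
the Loday construction (see \cite{MSV}, \cite{Sk}), and the formal argument
in section 4 is the one of \cite{DHKS} and \cite{Ma}. We have not found the
model structure of Theorem \ref{model} in the literature.

Section 2 contains the point-set constructions, section 3 the model
structure, and section 4 the proof of the two theorems. In section 5 we
record the consequence for preorientations.

\section{The non-derived situation}

Let $\C$ be $Sm/S$ or the one-point category, let $\PP$ be the category of
simplicial presheaves on $\C$, and fix a pointed object $T$ of $\PP$. Let
$Sp$ be the closed symmetric monoidal category of symmetric $T$-spectra,
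with unit $\Sph$ and internal Hom denoted by $\Hom$. We put
$$\M=AbMon(\PP),\qquad \R=AbMon(Sp),\qquad \Sph[K]=\Sigma_T^\infty K_+,$$
and call the objects of $\R$ {\it rings}. Monoids and their maps are unital.
The category $\R$ is locally presentable. Its finite coproducts are smash
products, its pushouts are relative smash products, and its filtered
colimits are formed in $Sp$.

A {\it position} is a pair $d=(U,q)$ of an object $U$ of $\C$ and a
simplicial degree $q$. Evaluation at $d$ turns a simplicial presheaf $K$
into a set $K(d)$, and a spectrum $X$ into a symmetric $T(d)$-spectrum
$X(d)$ of pointed sets. Smash products, and colimits in $\PP$, $Sp$ and
$\R$, are computed at each position separately.

For $K\in\PP$ and $B\in\R$, let $K\otimes B$ be the ring whose value at $d$
is the coproduct of copies of the ring $B(d)$ indexed by $K(d)$. Thus a ring
map $K\otimes B\to A$ is a map of spectra $K_+\wedge B\to A$ which gives a
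ring map $B(d)\to A(d)$ for every $d$ and every element of $K(d)$. The
functor $\otimes$ preserves colimits in each variable, and the simplicial
presheaf of ring maps is characterized by
\begin{equation}\label{tensor}
Hom_{\PP}(K,\map(B,A))=Hom_{\R}(K\otimes B,A).
\end{equation}
This is the mapping presheaf of \cite[section 2]{H}.

For $M\in\M$, we write $M^{gp}$ for the group completion and $M^\times$ for
the group of invertible elements, both formed at each position. We write
$\Z K$ for the free abelian group on $K\in\PP$.

\begin{lemma}\label{strict}
There is an adjunction
$$F:\M\rightleftarrows\R:G,\qquad F(M)=\Sph[M^{gp}],\qquad G(A)=A_0^\times,$$
and $G(A)=\map(\Sph[\Z],A)$, with the group law induced by the
comultiplication of $\Sph[\Z]$.
\end{lemma}
\proof
Ring maps $\Sph[M^{gp}]\to A$ are monoid maps $M^{gp}\to A_0$, and these are
monoid maps $M\to A_0^\times$. As $K\otimes\Sph[\Z]=\Sph[\Z K]$, the second
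claim follows from (\ref{tensor}).
\qed

Next we describe the rings from which our cofibrations are built. Let
$\Sph\langle Y\rangle$ be the free spectrum on a symmetric sequence $Y$ of
pointed simplicial presheaves. Spectra of this form are called
{\it semifree}. Let $\E$ be the category of pairs $X=(X',X'')$, where $X'$
is an object of $\PP$ and $X''$ is a symmetric sequence in $\PP$. It is a
category of presheaves of sets. The functor $\R\to\E$ sending $A$ to
$(A_0^\times,(A_n)_{n\geq0})$ has the left adjoint
$$\Phi(X)=\Sph[\Z X']\wedge Sym\,\Sph\langle X''_+\rangle,$$
where $Sym$ denotes the free ring on a spectrum. Note that
$\Phi(*,\emptyset)=\Sph[\Z]$.

\begin{lemma}\label{free}
(i) The spectrum underlying $\Phi(X)$ is semifree, and smash products of
semifree spectra are semifree.

(ii) If $X\to Y$ is a monomorphism in $\E$ and $d$ is a position, then
$\Phi(Y)(d)\cong\Phi(X)(d)\wedge C$ as a $\Phi(X)(d)$-algebra, for some ring
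$C$ at the position $d$.

(iii) We have $K\otimes\Phi(X)=\Phi(K\times X)$ for all $K\in\PP$.
\end{lemma}
\proof
Suspension spectra are semifree, and $\Sph\langle-\rangle$ is strong
symmetric monoidal and preserves colimits. This gives (i). The functor
$\Phi$ is computed at each position separately, where it takes disjoint
unions to coproducts. Now $Y(d)$ is the disjoint union of $X(d)$ and its
complement, which is stable under the symmetric groups. This gives (ii).
Finally $(K\times X)(d)$ is a disjoint union of copies of $X(d)$ indexed by
$K(d)$, which gives (iii).
\qed

\section{A model structure for commutative ring spectra}

\subsection{Stable equivalences}

We recall the standard setting from \cite{MV}, \cite[section 4]{Ja} and
\cite[section 8]{Ho}. For the one-point category, read ``weak equivalence''
for ``motivic equivalence'' and see \cite{HSS}.

\begin{itemize}
\item[(A)] The monomorphisms and the motivic equivalences are the
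cofibrations and weak equivalences of a simplicial model structure on $\PP$.
Motivic equivalences include the sectionwise weak equivalences. They are
closed under finite products and, in the pointed case, under smash products.

\item[(B)] The monomorphisms and the {\it level equivalences}, that is the
maps which are motivic equivalences in each level, are the cofibrations and
weak equivalences of a simplicial model structure on $Sp$. Its fibrant
objects are called {\it injective}.
\end{itemize}

Let $F_1T$ be the semifree spectrum on $T$ placed in level one, with its
canonical map to $\Sph$. An injective spectrum $E$ is an
{\it $\Omega$-spectrum} if the induced map $\lambda_E:E\to\Hom(F_1T,E)$,
which consists of the adjoint structure maps $E_n\to\Omega_TE_{n+1}$, is a
level equivalence. A map $f$ is a {\it stable equivalence} if the map of
simplicial mapping spaces $map(f,E)$ is a weak equivalence for all injective
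$\Omega$-spectra $E$.

\begin{itemize}
\item[(C)] The stable equivalences are the weak equivalences of a
combinatorial model structure on $Sp$.
\end{itemize}

These are injective model structures and Bousfield localizations, and their
construction does not require $S$ to have finite dimension. We use nothing
else about $S$, $T$ or the motivic equivalences. It is immediate from the
definition that level equivalences, and wedges of stable equivalences, are
stable equivalences.

\begin{definition}
A {\rm resolution} of a simplicial presheaf $X$ is an augmented simplicial
object $Z^{(\bullet)}\to X$ in $\PP$ such that, at each position $d$, the
map from the simplicial set $Z^{(\bullet)}(d)$ to the discrete set $X(d)$ is
a weak equivalence. A {\rm resolution} of a spectrum is an augmented
simplicial spectrum which is a resolution in each level.
\end{definition}

\begin{lemma}\label{res}
Suppose that a map $f$ in $\PP$ (resp.\ $Sp$) extends to a map of
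resolutions which is a motivic (resp.\ stable) equivalence in each degree
$p$. Then $f$ is a motivic (resp.\ stable) equivalence.
\end{lemma}
\proof
Let $|Z|$ be the realization, that is the diagonal, of a resolution
$Z^{(\bullet)}\to X$. By the realization lemma for bisimplicial sets,
$|Z|\to X$ is a sectionwise equivalence (in each level). Latching maps of
simplicial objects are monomorphisms, so $Z^{(\bullet)}$ is Reedy cofibrant
for (A) resp.\ (B). Hence for fibrant $E$, the space $map(|Z|,E)$ is the
totalization of the Reedy fibrant cosimplicial space $map(Z^{(\bullet)},E)$.
Totalization preserves degreewise weak equivalences between these
\cite[X.5.2]{BK}. Now let $E$ run through the fibrant objects of $\PP$,
resp.\ the injective $\Omega$-spectra.
\qed

Filtered colimits of simplicial sets are homotopy colimits
\cite[XII.3.5]{BK}. So if $D$ is a filtered diagram of spectra, then
\begin{equation}\label{bar}
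Z^{(p)}=\bigvee_{j_0\to\cdots\to j_p}D(j_0)
\end{equation}
is a resolution of its colimit. By Lemma \ref{res}, stable equivalences are
therefore closed under filtered colimits.

\begin{lemma}\label{flat}
If $P$ is semifree, then $P\wedge-$ preserves stable equivalences.
\end{lemma}
\proof
Let $P=\Sph\langle Y\rangle$. Then
$$(P\wedge X)_n=\bigvee_{a+b=n}(\Sigma_n)_+\wedge_{\Sigma_a\times\Sigma_b}
(Y_a\wedge X_b)$$
is a wedge of copies of the $Y_a\wedge X_b$, naturally in $X$. So
$P\wedge-$ preserves monomorphisms and level equivalences. Hence $\Hom(P,-)$
preserves injective spectra and level equivalences between them. If $E$ is
an injective $\Omega$-spectrum, then $\lambda_E$ is such a level
equivalence, because $F_1T$ is semifree as well. Thus
$\lambda_{\Hom(P,E)}\cong\Hom(P,\lambda_E)$ is a level equivalence, and
$\Hom(P,E)$ is an injective $\Omega$-spectrum. The claim now follows from
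$map(P\wedge f,E)\cong map(f,\Hom(P,E))$.
\qed

\begin{lemma}\label{gp}
The functor $F:\M\to\R$ takes motivic equivalences to stable equivalences.
\end{lemma}
\proof
The functor $\Sph[-]$ takes motivic equivalences to level equivalences, so
it suffices to treat $M\mapsto M^{gp}$.

For an ordinary abelian monoid $M$, consider the category with objects
$(a,b)\in M\times M$ and one arrow $(a,b)\to(a+m,b+m)$ for each $m\in M$.
It maps onto the discrete category $M^{gp}$ by $(a,b)\mapsto a-b$, and the
fibers are filtered. Indeed, if $a-b=a'-b'$, then $a+b'+c=a'+b+c$ for some
$c$, so the arrow $b'+c$ out of $(a,b)$ and the arrow $b+c$ out of $(a',b')$
have the same target. Parallel arrows $m,m'$ out of $(a,b)$ satisfy
$m+a=m'+a$, so they are coequalized by the arrow $a$. Hence the nerve of
this category is weakly equivalent to $M^{gp}$.

For $M\in\M$, these nerves form a natural resolution of $M^{gp}$ with
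$Z^{(p)}=M^{p+2}$. We conclude by (A) and Lemma \ref{res}.
\qed

\subsection{The model structure}

We use Smith's theorem in the following form
\cite[Proposition A.2.6.13]{Lu2}. Let $W$ be a class and $I$ a set of maps
in a locally presentable category. Assume that
\begin{itemize}
\item[(1)] $W$ is {\it perfect}: it contains the isomorphisms, satisfies two
out of three, is closed under filtered colimits, and is generated under
filtered colimits by a set;
\item[(2)] for $B\to B'$ in $I$ and any map $A\to A'$ under $B$ which lies
in $W$, the map $A\sqcup_BB'\to A'\sqcup_BB'$ lies in $W$;
\item[(3)] maps with the right lifting property for $I$ lie in $W$.
\end{itemize}
Then there is a left proper combinatorial model structure with weak
equivalences $W$ and generating cofibrations $I$.

\begin{theorem}\label{model}
The category $\R$ has a left proper combinatorial model structure whose weak
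equivalences are the stable equivalences, and whose cofibrations are
generated by the maps $\Phi(i)$ for $i$ a monomorphism in $\E$. In
particular $\Sph[\Z]$ is cofibrant.
\end{theorem}
\proof
As in any presheaf category, the monomorphisms of $\E$ are generated by a
set \cite[Proposition 1.12]{Be}. Let $I$ be its image under $\Phi$.

(1) The weak equivalences of a combinatorial model category form an
accessible subcategory of the arrow category \cite[Corollary A.2.6.6]{Lu2}.
By (C) and the closure under filtered colimits shown above, the stable
equivalences in $Sp$ are thus perfect. Preimages of perfect classes under
functors preserving filtered colimits are perfect
\cite[Corollary A.2.6.12]{Lu2}, and we apply this to $\R\to Sp$.

(2) Let $B\to B'$ be in $I$, and let $A$ be a ring under $B$. Consider the
bar construction
$$Z^{(p)}=A\wedge B^{\wedge p}\wedge B',$$
augmented to $A\wedge_BB'$. At each position $d$ we have
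$B'(d)\cong B(d)\wedge C$ by Lemma \ref{free} (ii), so the unit of $B(d)$
provides an extra degeneracy there. Hence $Z^{(\bullet)}$ is a resolution,
natural in $A$. The spectrum $B^{\wedge p}\wedge B'$ is semifree by
Lemma \ref{free} (i). By Lemmas \ref{flat} and \ref{res}, the functor
$-\wedge_BB'$ therefore preserves stable equivalences.

(3) Let $f$ have the right lifting property for $I$, hence for all
$\Phi(i)$. For a monomorphism $K\to L$ in $\PP$, take for $i$ the map
$\Sigma_n\times K\to\Sigma_n\times L$ of symmetric sequences concentrated in
level $n$. We see that $f_n$ has the right lifting property for all
monomorphisms. So $f$ is a level equivalence.
\qed

From now on, the terms cofibration and fibration in $\R$ refer to this model
structure unless stated otherwise.

\subsection{Derived mapping spaces}

\begin{lemma}\label{loday}
(i) If $K\to L$ is a monomorphism in $\PP$ and $B\to B'$ is a cofibration in
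$\R$, then
\begin{equation}\label{pp}
(L\otimes B)\wedge_{K\otimes B}(K\otimes B')\longrightarrow L\otimes B'
\end{equation}
is a cofibration.

(ii) For every $K\in\PP$, the functor $K\otimes-$ preserves stable
equivalences between cofibrant rings.
\end{lemma}
\proof
(i) As $\otimes$ preserves colimits in each variable, we may assume that
$B\to B'$ is the image under $\Phi$ of a monomorphism $X\to Y$. By
Lemma \ref{free} (iii), the map (\ref{pp}) is then the image of the
monomorphism $(L\times X)\cup(K\times Y)\to L\times Y$.

(ii) Let $Fin$ be the category of the finite sets $k=\{1,\dots,k\}$,
$k\geq0$. The set $K(d)$ is the colimit of the finite sets over it, and the
category $Fin/K(d)$ has finite colimits, hence is filtered. So the spectrum
$(K\otimes B)(d)$ is the filtered colimit of the $B(d)^{\wedge k}$ over
$Fin/K(d)$. The constructions (\ref{bar}) for these colimits assemble, as
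$d$ varies, to a resolution of $K\otimes B$ which is natural in $B$:
$$Z^{(p)}=\bigvee_{k_0\to\cdots\to k_p}B^{\wedge k_0}\wedge\Sph[K^{k_p}],$$
where the wedge runs over chains in $Fin$. If $f$ is a stable equivalence of
cofibrant rings, then so is $f^{\wedge k}$, since it is a coproduct of
copies of $f$ in the model category $\R$. We conclude by Lemmas \ref{flat}
and \ref{res}.
\qed

\begin{proposition}\label{invariant}
Restricted to cofibrant $B$ and fibrant $A$, the functor $\map(B,A)$ takes
stable equivalences in either variable to sectionwise weak equivalences.
\end{proposition}
\proof
By Ken Brown's lemma, it suffices to treat a trivial fibration $A\to A'$ and
a trivial cofibration $j:B\to B'$ of cofibrant rings. We show that the
induced maps have the right lifting property for each monomorphism $K\to L$
in $\PP$, so that they are sectionwise trivial fibrations.

For $A\to A'$ this follows from (\ref{tensor}), because
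$K\otimes B\to L\otimes B$ is a cofibration by Lemma \ref{loday} (i). For
$j$, the maps $K\otimes j$ and $L\otimes j$ are trivial cofibrations by
Lemma \ref{loday}. By two out of three, the cofibration (\ref{pp}) is then
trivial as well. Now use (\ref{tensor}) and the fibrancy of $A$.
\qed

Choose a functorial fibrant replacement $r_A:A\to RA$ in $\R$. Since
$\Sph[\Z]$ is cofibrant, the derived multiplicative group is
\begin{equation}\label{Gm}
\Gm(A)=\map(\Sph[\Z],RA)=G(RA).
\end{equation}
By Proposition \ref{invariant}, the functor $\Gm:\R\to\M$ preserves weak
equivalences.

\medskip

We check that (\ref{Gm}) is the object meant in \cite{H}. There $Rmap$ is
formed in the positive flat model structure on $\R$. Its weak equivalences
are the stable ones. Its cofibrations are generated by maps
$Sym\,\Sph\langle Y\rangle\to Sym\,\Sph\langle Y'\rangle$, where $Y\to Y'$
is a monomorphism of pointed symmetric sequences which is an isomorphism in
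level zero. Such a map is a pushout of
$\Phi(\emptyset,Y)\to\Phi(\emptyset,Y')$, so every positive cofibration is a
cofibration in our sense. It follows that $A\to RA$ is also a positive
fibrant replacement, and that a positive cofibrant replacement $Q$ of
$\Sph[\Z]$ is cofibrant in our sense. Thus $\map(Q,RA)$ is the derived
mapping presheaf of \cite{H}, and by Proposition \ref{invariant} the natural
map
$$\Gm(A)=\map(\Sph[\Z],RA)\longrightarrow\map(Q,RA)$$
is a sectionwise weak equivalence.

The group law on (\ref{Gm}) is induced by the comultiplication of
$\Sph[\Z]$, as prescribed in \cite[Definition 2.2]{H}. More precisely, for
each finitely generated free abelian group $\Lambda$ the ring
$\Sph[\Lambda]$ is cofibrant, and
$\map(\Sph[\Lambda],RA)=Hom(\Lambda,\Gm(A))$ naturally in $\Lambda$. So
(\ref{Gm}) models the whole functor $\Lambda\mapsto Rmap(\Sph[\Lambda],A)$,
which is how the abelian group structure is encoded in \cite{Lu3}.

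\remark
There is no conflict with \cite{Le}, because our fibrations are not defined
by the forgetful functor to $Sp$. The ring $\Sph[{\bf N}]$ is cofibrant, so
for fibrant $A$ the monoid $A_0=\map(\Sph[{\bf N}],A)$ is the derived space
of strictly commutative elements of $A$, rather than its infinite loop
space.

\section{Proof of Theorems \ref{main1} and \ref{main2}}

The functors $F$ and $\Gm=GR$ preserve weak equivalences by Lemma \ref{gp}
and Proposition \ref{invariant}, so they induce functors between the
localizations $Ho(\M)$ and $Ho(\R)$. No model structure on $\M$ is needed
for this. We write $[-,-]$ for morphisms in either localization.

\begin{theorem}\label{adj}
The functor $F:Ho(\M)\to Ho(\R)$ is left adjoint to $\Gm$. That is,
$[\Sph[M^{gp}],A]\cong[M,\Gm(A)]$ naturally in $M$ and $A$.
\end{theorem}
\proof
Let $\eta$ and $\epsilon$ be the unit and counit from Lemma \ref{strict}.
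On homotopy categories we have the natural transformations
$$\eta'_M=G(r_{FM})\circ\eta_M:M\to GRFM,\qquad
\epsilon'_A=r_A^{-1}\circ\epsilon_{RA}:FGRA\to A.$$
They define natural maps
$$\alpha:[FM,A]\rightleftarrows[M,GRA]:\beta,\qquad
\alpha(f)=GR(f)\circ\eta'_M,\quad\beta(g)=\epsilon'_A\circ F(g).$$
Naturality of $\epsilon$ and $r$, and the triangle identities for $\eta$ and
$\epsilon$, give
\begin{align*}
\epsilon'_{FM}\circ F(\eta'_M)
&=r_{FM}^{-1}\circ r_{FM}\circ\epsilon_{FM}\circ F(\eta_M)=id,\\
GR(\epsilon'_A)\circ\eta'_{GRA}
&=GR(r_A)^{-1}\circ G(r_{RA})\circ G(\epsilon_{RA})\circ\eta_{GRA}\\
&=GR(r_A)^{-1}\circ G(r_{RA}).
\end{align*}
Call the last map $\theta$. It is an isomorphism by
Proposition \ref{invariant}, as $r_{RA}$ is a stable equivalence of fibrant
rings. We obtain $\beta\alpha(f)=f$ and $\alpha\beta(g)=\theta\circ g$.
Hence $\alpha$ is both injective and surjective.
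\qed

If $N$ is an abelian group in $\PP$, then $N^{gp}=N$, and
Theorem \ref{adj} gives a natural bijection
$$[\Sigma^\infty_TN_+,A]\cong[N,\Gm(A)].$$
It remains to compare the group laws. In $\M$, finite products are also
coproducts. The same holds in $Ho(\M)$, since products preserve weak
equivalences. So the addition on $[N,\Gm(A)]$ is the one induced by the
diagonal $N\to N\times N=N\sqcup N$. The left adjoint $F$ preserves
coproducts and takes this diagonal to the comultiplication
$\Sph[N]\to\Sph[N]\wedge\Sph[N]$, which defines the addition on
$[\Sph[N],A]$. Hence the bijection is an isomorphism of abelian groups.

For $\C=Sm/S$ this is Theorem \ref{main2}. For the one-point category and
$T=S^1$ it is Theorem \ref{main1}.
\qed

\remark
The counterexample in the erratum to \cite{H} is an $\A^1$-local sheaf of
abelian groups whose deloopings are not $\A^1$-local. It has no bearing on
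the proof above. We never deloop, and we only need group completion to
preserve motivic equivalences, not local objects.

\section{Preorientations of the derived multiplicative group}

Let $\overline{W}(GL_1)$ be the simplicial classifying space of the presheaf
of abelian groups $U\mapsto\mathcal{O}(U)^\times$ on $Sm/S$. It is an
abelian group in $\PP$. Following \cite[section 5]{H}, a
{\it preorientation} of $\Gm$ over a ring $A$ is a map
$\overline{W}(GL_1)\to\Gm(A)$ in $Ho(\M)$. Taking $N=\overline{W}(GL_1)$ in
Theorem \ref{main2}, we obtain the $\A^1$-local form of
\cite[Theorem 5.2]{H}, whose proof was affected by the same gap.

\begin{corollary}
The functor sending $A$ to the group of preorientations of $\Gm$ over $A$ is
corepresented on $Ho(\R)$ by $\Sigma^\infty_T\overline{W}(GL_1)_+$.
\end{corollary}

\end{document}
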